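\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[all]{xy}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Cat}{\mathbf{Cat}^\omega_*}
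\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Surj}{\mathrm{Surj}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Si}{\Sigma^\infty}
\newcommand{\Om}{\Omega^\infty}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mul}{Mul}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\prim}{prim}
\DeclareMathOperator{\cross}{cr}

\begin{document}

\title{Goodwillie towers of $\infty$-categories via $k$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Heuts's classification of Goodwillie towers of
$\infty$-categories by Tate diagonals. The main point is that the $n$-excisive
$\infty$-categories with a prescribed $(n-1)$-excisive approximation correspond
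to natural transformations from $\Si\Om$ to $n$-homogeneous functors. The Tate
diagonals then come out of the norm sequence. The argument uses no coalgebras,
dendroidal sets or cobar constructions, and it establishes the existence of the
towers along the way.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a finite spectrum. Composing the Tate diagonal
$X \to (X\wedge X)^{t\Sigma_2}$ with the boundary map of the norm sequence gives
a natural map
\[
\kappa_X\colon X \longrightarrow \Sigma (X\wedge X)_{h\Sigma_2},
\]
which is Klein's obstruction to $X$ being a suspension spectrum \cite{Kle}.
Finite spectra equipped with a nullhomotopy of $\kappa_X$ are the compact objects
of an $\infty$-category $\cP_2\cS_*$ lying between pointed spaces and spectra;
see Nervo \cite{Ner} for a recent study of it. It is the second term of a tower
\[
\cC \longrightarrow \cdots \longrightarrow \cP_3\cC \longrightarrow \cP_2\cC
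\longrightarrow \cP_1\cC = \Sp(\cC)
\]
which Heuts \cite{Heu} attaches to every pointed compactly generated
$\infty$-category $\cC$. His main theorem classifies such towers. Once the tensor
products on the stabilization are fixed, passing from one stage to the next
amounts to choosing a Tate diagonal.

In this paper we reprove that theorem by treating $\kappa$, rather than the Tate
diagonal, as the basic datum at every stage. Informally, our starting point is
the following (see Theorem \ref{thm:kinv}).

\begin{theorem*}
An $n$-excisive $\infty$-category with $(n-1)$-excisive approximation $\cC$ is
the same thing as an $n$-homogeneous functor $H\colon \Sp(\cC)\to\Sp(\cC)$
together with a natural transformation $\kappa\colon\Si\Om\to H$. Its compact
objects are the compact objects $X$ of $\cC$ equipped with a nullhomotopy of the
resulting map $\Si X\to H\Si X$.
\end{theorem*}

The two directions of this correspondence are adjoint for formal reasons, and the
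counit is computed by pasting two squares. To deduce Heuts's theorem we must
express $H$ and $\kappa$ in terms of $\infty$-operads. The stable $\infty$-operad
of the new stage records exactly the effect of $\kappa$ on $n$th derivatives
(Theorem \ref{thm:operad}). By the norm sequence, the remaining information in
$\kappa$ is a Tate diagonal.

The only earlier proof we know is the one in \cite{Heu}. It constructs $\cP_n$
from punctured cubes, develops a theory of coalgebras in stable $\infty$-operads,
compares several model categories of truncated dendroidal objects, proves a
cofinality theorem for partition posets, and invokes the chain rule and the
Arone--Ching cobar resolution. We need none of these, and we use no result of
\cite{Heu}. Our inputs are the basic theory of polynomial functors, recalled in
Appendix \ref{app:calc}, the stabilization $\Sp(\cC)^\otimes$ needed to state the
theorem, and general $\infty$-category theory.

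Several of the ideas have precedents. Heuts also builds each stage from the
previous one by a pullback, and our square \eqref{eq:square} is a relative of his
equalizer formula for maps of coalgebras. Proposition \ref{prop:decomp} plays the
role of his formula for the derivatives of the identity in \cite[Appendix
C]{Heu}. Extending a category by a $k$-invariant is familiar from Baues--Wirsching
\cite{BW} and Harpaz--Nuiten--Prasma \cite{HNP}. Lemma \ref{lem:est}(a), and the
method of inducting over the layers of a functor, come from Arone--Ching
\cite{AC}. The use of the norm in Lemma \ref{lem:norm} is due to McCarthy
\cite{McC} and Kuhn \cite{Kuh}. Latching objects for the arity filtration of
operads, as in Appendix \ref{app:trunc}, appear in G\"oppl--Weiss \cite{GW} and
Krannich--Kupers \cite{KK}. A general chain rule is now available by work of
Blans--Blom \cite{BB}, but the elementary estimate of Lemma \ref{lem:est} suffices
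here.

\section{Main results}\label{sec:main}

Let $\Cat$ denote the $\infty$-category of pointed compactly generated
$\infty$-categories. Its morphisms preserve colimits and compact objects, so their
right adjoints preserve filtered colimits. One-variable functors between objects
of $\Cat$ are assumed to preserve zero objects and filtered colimits. The only
exceptions are homotopy fixed points and Tate constructions, which occur as
targets of natural transformations. A natural transformation $\alpha$ is a
\emph{$P_n$-equivalence} if $P_n\alpha$ is an equivalence. We write $Q_\cC$ for
the endofunctor $\Si\Om$ of $\Sp(\cC)$. Spaces are allowed to be large.

\begin{definition}
A morphism of $\Cat$ is an \emph{$n$-equivalence} if the unit and counit of the
associated adjunction are $P_n$-equivalences. It is a \emph{weak $n$-excisive
approximation} if, in addition, the identity functor of its target is
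$n$-excisive. An object $\cD$ of $\Cat$ is \emph{$n$-excisive} if every weak
$n$-excisive approximation with source $\cD$ is an equivalence.
\end{definition}

The last two notions are those of \cite{Heu}. Let $F\colon\cD\to\cC$ be a morphism
with right adjoint $G$, and put $V=\Si F$ and $Q_F=\Si FG\Om$. For every
endofunctor $\Phi$ of $\Sp(\cC)$, adjunction gives
\begin{equation}\label{eq:mate}
\Nat(Q_F,\Phi)\simeq\Nat(V,\Phi V).
\end{equation}
Thus $Q_F$ is functorial in $F\in(\Cat)_{/\cC}$, the maps being induced by
counits. In particular it maps to $Q_\cC$. When $F$ induces an equivalence on
stabilizations, as $n$-equivalences do (Lemma \ref{lem:recog}), we identify
$\Sp(\cD)$ with $\Sp(\cC)$ and $Q_F$ with $Q_\cD$. We write $Q_\cC/Q_\cD$ for the
cofiber of $Q_\cD\to Q_\cC$.

\begin{theorem}\label{thm:kinv}
\begin{itemize}
\item[(a)] For $n\geq1$, the inclusion of the $n$-excisive $\infty$-categories
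into $\Cat$ has a left adjoint $\cP_n$. An $n$-excisive $\cC$ has an $n$-excisive
identity functor, and a morphism $\cD\to\cC$ exhibits it as $\cP_n\cD$ if and only
if it is an $n$-equivalence.
\item[(b)] Let $n\geq 2$ and let $\cC$ be $(n-1)$-excisive. The assignment
\[
(\cE\to\cC)\longmapsto\bigl(Q_\cC\to P_n(Q_\cC/Q_\cE)\bigr)
\]
is an equivalence from the $\infty$-category of $(n-1)$-equivalences $\cE\to\cC$
with $\cE$ $n$-excisive to the $\infty$-category of $n$-homogeneous endofunctors
of $\Sp(\cC)$ under $Q_\cC$.
\end{itemize}
\end{theorem}

Part (a) is contained in \cite[Theorem 1.7]{Heu}. It falls out of our proof of
(b), which occupies Section \ref{sec:ext}.

We now bring in $\infty$-operads. Let $\Surj$ be the category of the finite pointed
sets $\langle m\rangle$ and pointed surjections, and let $\Surj_{\leq n}$ be its
full subcategory on those with $m\leq n$. An \emph{$n$-truncated $\infty$-operad}
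is an $\infty$-category over $\Surj_{\leq n}$ satisfying the axioms of
\cite[Definition 2.1.1.10]{HA} in arities at most $n$. Maps are required to
preserve inert morphisms. Every nonunital $\infty$-operad $\cO^\otimes\to\Surj$
restricts to such an object $\cO^\otimes_{\leq n}$.

A possibly truncated $\infty$-operad with underlying $\infty$-category $\cO$ is
\emph{corepresentable} if its spaces of operations have the form
\[
\Mul(x_1,\dots,x_k;y)\simeq\Map\bigl(\otimes^k(x_1,\dots,x_k),y\bigr)
\]
for functors $\otimes^k\colon\cO^k_{h\Sigma_k}\to\cO$. A map $\cA\to\cB$ which is
the identity on $\cO$ induces $\otimes^k_\cB\to\otimes^k_\cA$. A corepresentable
$\infty$-operad is \emph{stable} if $\cO$ is stable and compactly generated and
each $\otimes^k$ is \emph{multilinear}, that is, preserves colimits in each
variable. Every $\cC\in\Cat$ has an associated nonunital stable $\infty$-operad
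$\Sp(\cC)^\otimes$, with tensor products $\otimes^k_\cC$. An $n$-equivalence
induces an equivalence on its $n$-truncation. We review this at the start of
Section \ref{sec:operad}.

\begin{definition}
Let $\cO^\otimes$ be a nonunital stable $\infty$-operad. An \emph{$n$-stage} for
$\cO^\otimes$ is an $n$-excisive $\infty$-category $\cC$ with an equivalence
$\Sp(\cC)^\otimes_{\leq n}\simeq\cO^\otimes_{\leq n}$ over $\Surj_{\leq n}$. The
space of $n$-stages is denoted $\cG_n(\cO^\otimes)$. The functor $\cP_{n-1}$
induces a map $\cG_n(\cO^\otimes)\to\cG_{n-1}(\cO^\otimes)$.
\end{definition}

For an $(n-1)$-truncated $\infty$-operad $\cW$, let $\Ext(\cW)$ be the
$\infty$-category of corepresentable $n$-truncated $\infty$-operads $\cA$ equipped
with an equivalence $\cA_{\leq n-1}\simeq\cW$.

\begin{theorem}\label{thm:operad}
Let $n\geq2$ and suppose that the identity functor of $\cC$ is $(n-1)$-excisive.
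Put $\cO=\Sp(\cC)$ and $\cW=\Sp(\cC)^\otimes_{\leq n-1}$. Then
$\Sp(\cC)^\otimes_{\leq n}$ is an initial object of $\Ext(\cW)$, and the resulting
functor
\[
\Ext(\cW)^\op\longrightarrow\Fun(\cO^n_{h\Sigma_n},\cO)_{/\otimes^n_\cC},\qquad
\cA\longmapsto(\otimes^n_\cA\to\otimes^n_\cC),
\]
is fully faithful.
\end{theorem}

For a multilinear functor $M\colon\cO^n_{h\Sigma_n}\to\cO$, write $M_h$, $M^h$ and
$M^t$ for the functors sending $x$ to the homotopy orbits, the homotopy fixed
points and the Tate construction of $\Sigma_n$ acting on $M(x,\dots,x)$. They form
the norm cofiber sequence $M_h\to M^h\to M^t$.

Let $\cC$ be an $(n-1)$-stage for $\cO^\otimes$. Write $\otimes^n$ for the
$n$-fold tensor product of $\cO^\otimes$ and $\odot^n$ for $\otimes^n_\cC$. By
Theorem \ref{thm:operad}, the given equivalence of $(n-1)$-truncations extends
uniquely to a map $\Sp(\cC)^\otimes_{\leq n}\to\cO^\otimes_{\leq n}$. By
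uniqueness this is the map used in \cite{Heu}. It induces $\otimes^n\to\odot^n$,
and hence a natural transformation
\[
\Theta_\cC:=(\otimes^n)^t\circ\Si\longrightarrow(\odot^n)^t\circ\Si=:\Psi_\cC .
\]
The diagonal $X\to X^{\times n}$ induces a map $\Si X\to(\odot^n)^h(\Si X)$, and
passing to the Tate construction gives $\psi_\cC\colon\Si\to\Psi_\cC$. Let $\cT_n$
and $\widehat{\cT}_n$ be the spaces over $\cG_{n-1}(\cO^\otimes)$ whose fibers at
$\cC$ are $\Nat(\Si,\Theta_\cC)$ and $\Nat(\Si,\Psi_\cC)$ respectively. Then
$\psi$ is a section of $\widehat{\cT}_n$. The following is \cite[Theorem
1.23]{Heu}, and we prove it in Section \ref{sec:stages}.

\begin{theorem}[Heuts]\label{thm:main}
For every nonunital stable $\infty$-operad $\cO^\otimes$ and every $n\geq2$ there
is a pullback square of spaces
\[
\xymatrix{
\cG_n(\cO^\otimes)\ar[r]^-{T_n}\ar[d]_{\cP_{n-1}} & \cT_n\ar[d]\\
\cG_{n-1}(\cO^\otimes)\ar[r]^-{\psi} & \widehat{\cT}_n .
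}
\]
\end{theorem}

The map $T_n$ assigns to an $n$-stage its Tate diagonal; see Proposition
\ref{prop:tate}.

\section{Constructing $n$-excisive extensions}\label{sec:ext}

This section proves Theorem \ref{thm:kinv}. Our tool is Lemma \ref{lem:est}, which
says three things. Composing with a functor on either side preserves
$P_n$-equivalences. The square formed by composing a $P_a$-equivalence with a
$P_b$-equivalence is Cartesian on derivatives of order at most $a+b$. Finally,
$\alpha$ is a $P_n$-equivalence if and only if $\Si\alpha\Om$ is.

\subsection{Recognizing $n$-equivalences}

\begin{lemma}\label{lem:recog}
Let $F\colon\cD\to\cC$ be a morphism of $\Cat$ with unit $\eta$ and counit
$\varepsilon$, and let $f\colon\Sp(\cD)\to\Sp(\cC)$ be its stabilization.
\begin{itemize}
\item[(a)] If $\eta$ is a $P_1$-equivalence, then $f$ is fully faithful. If
$\varepsilon$ is one too, then $f$ is an equivalence.
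\item[(b)] Suppose $f$ is an equivalence. If one of $\eta$, $\varepsilon$ and
$Q_\cD\to Q_\cC$ is a $P_n$-equivalence, then all three are.
\end{itemize}
In particular, $n$-equivalences satisfy two-out-of-three.
\end{lemma}

\begin{proof}
Let $G$ and $g$ be the right adjoints, so that $\Si F\simeq f\Si$ and
$G\Om\simeq\Om g$. We compute the unit and counit of this composite adjunction in
both ways. For the unit, together with (C1), this identifies $P_1\eta$ with the map
$\Om\Si\to\Om gf\Si$ induced by the unit of $(f,g)$. For the counit it gives a
square
\[
\xymatrix@C=40pt{
fQ_\cD g\ar[r]^{\Si\varepsilon\Om}\ar[d] & Q_\cC\ar[d]\\
fg\ar[r] & \id
}
\]
whose vertical maps are $P_1$-equivalences. So $\partial_1\eta$ and
$\partial_1(\Si\varepsilon\Om)$ are the unit and counit of $(f,g)$, which proves
(a).

In (b), the conditions on $\varepsilon$ and on $Q_\cD\to Q_\cC$ are equivalent by
Lemma \ref{lem:est}(c). If $\eta$ is a $P_n$-equivalence, then so is $\eta G$, and
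so is $G\varepsilon$ by a triangle identity. Since
$\partial_j(G\varepsilon)=g\,\partial_j\varepsilon$, so is $\varepsilon$.
Conversely, if $\varepsilon$ is a $P_n$-equivalence, then so are $\varepsilon F$,
$F\eta$ and $\Si F\eta=f\Si\eta$. Hence so are $\Si\eta\Om$ and $\eta$.
\end{proof}

\subsection{The extension attached to a $k$-invariant}

Fix $n\geq2$, an object $\cC\in\Cat$ with stabilization $\cO$, an $n$-homogeneous
functor $H\colon\cO\to\cO$, and a map $\kappa\colon Q_\cC\to H$. Under
\eqref{eq:mate}, $\kappa$ corresponds to a natural map $k_A\colon\Si A\to H\Si A$
for $A\in\cC$. Define $Z\colon\cO\to\cC$ by the pullback square
\begin{equation}\label{eq:Z}
\vcenter{\xymatrix{
Z\ar[r]^\rho\ar[d] & \Om\ar[d]^{\mathrm{unit}}\\
\Om\fib(\kappa)\ar[r] & \Om Q_\cC .
}}
\end{equation}
Equivalently, $Z$ is the fiber of the map $\Om\to\Om H$ adjoint to $\kappa$. So $Z$
is $n$-excisive and $\rho$ is a $P_{n-1}$-equivalence.

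\begin{construction}\label{con:E}
Let $\cK$ be the comma $\infty$-category of triples $(A\in\cC,\ w\in\cO,\ A\to Zw)$.
Its colimits are computed in $\cC\times\cO$, and its mapping spaces are
\begin{equation}\label{eq:comma}
\Map_\cK\bigl((A,w),(A',w')\bigr)\simeq
\Map_\cC(A,A')\times_{\Map_\cC(A,Zw')}\Map_\cO(w,w').
\end{equation}
Let $\cE^c\subseteq\cK$ be the full subcategory on the triples for which $A$ is
compact and the map $\Si A\to w$ adjoint to $A\to Zw\to\Om w$ is an equivalence.
Such a triple amounts to a compact object $A$ with a nullhomotopy of $k_A$. The
subcategory $\cE^c$ is pointed, essentially small, and closed under finite colimits
and retracts. We define
\[
\cE=\cE(\kappa):=\mathrm{Ind}(\cE^c)\in\Cat .
\]
By \eqref{eq:comma} the objects of $\cE^c$ are compact in $\cK$, so $\cE$ is a full
subcategory of $\cK$ \cite[Proposition 5.3.5.11]{HTT}. The two projections restrict
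to morphisms $U\colon\cE\to\cC$ and $V\simeq\Si U\colon\cE\to\cO$, and there is a
tautological map $\tau\colon U\to ZV$. Let $R$ and $S=R\Om$ be the right adjoints of
$U$ and $V$.
\end{construction}

\begin{proposition}\label{prop:E}
\begin{itemize}
\item[(a)] For $F\colon\cD\to\cC$ in $\Cat$, the space of lifts of $F$ along $U$ is
naturally equivalent to the space of nullhomotopies of $Q_F\to Q_\cC\to H$.
\item[(b)] The functor $U$ is an $(n-1)$-equivalence. If $\id_\cC$ is $n$-excisive,
then so is $\id_\cE$.
\item[(c)] The map $Q_\cE\to\fib(\kappa)$ corresponding to $\id_\cE$ under (a) is a
$P_n$-equivalence.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The functor $U$ is conservative and preserves colimits. Hence every lift
$\cD^c\to\cE^c$ of the restriction of $F$ to compact objects preserves finite
colimits, and extends uniquely to a lift of $F$ in $\Cat$. Such a lift is a
nullhomotopy of $kF\colon\Si F\to H\Si F$ on $\cD^c$. This is the same as a
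nullhomotopy on $\cD$, because $\Si F$ is left Kan extended from $\cD^c$. Now apply
\eqref{eq:mate}.

(b) The assignment $(g\colon VX\to w)\mapsto Z(g)\circ\tau_X$ defines a natural
transformation $s\colon S\to RZ$. It is a section of $R\rho$, and therefore a
$P_{n-1}$-equivalence. By the Yoneda lemma, \eqref{eq:comma} says that
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
\id_\cE\ar[r]\ar[d] & RU\ar[d]^{R\tau}\\
SV\ar[r]^{sV} & RZV
}}
\end{equation}
is a pullback square. If $\id_\cC$ is $n$-excisive, then so are the three other
corners, and hence so is $\id_\cE$. The square also shows that the unit
$\id_\cE\to RU$ is a $P_{n-1}$-equivalence. By Lemma \ref{lem:recog} the
stabilization of $U$ is fully faithful, and it remains to see that it is essentially
surjective.

Let $A\in\cC$ be compact. Since $n\geq2$, we have
$\varinjlim_m\Omega^mH\Sigma^m\Si A=P_1H(\Si A)=0$. As $\Si A$ is compact, the
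composite of $k_A$ with the map to $\Omega^mH\Sigma^m\Si A$ is null for some $m$. By
naturality this composite is $\Omega^mk_{\Sigma^mA}$, so $\Sigma^mA$ lifts to
$\cE^c$. The essential image of $\Sp(\cE)$ is a stable subcategory of $\cO$ closed
under colimits. We have shown that it contains the generators $\Si A$, so it is all
of $\cO$.

(c) We identify $\Sp(\cE)$ with $\cO$, so that $Q_\cE=VS$. Let $e\colon Q_\cE\to\id$
be the counit, and consider the diagram
\[
\xymatrix{
S\ar[r]\ar[d] & RUS\ar[d]^{R\tau S}\\
SQ_\cE\ar[r]^{sQ_\cE}\ar[d]_{Se} & RZQ_\cE\ar[d]^{RZe}\\
S\ar[r]^{s} & RZ .
}
\]
The upper square is \eqref{eq:square} precomposed with $S$, so it is Cartesian. The
lower square is formed from the $P_{n-1}$-equivalence $s$ and the $P_1$-equivalence
$e$. By Lemma \ref{lem:est}(b) it is Cartesian after applying $\partial_j$ for
$j\leq n$. The left-hand composite is the identity, and derivatives lie in a stable
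$\infty$-category. Hence the right-hand composite is a $P_n$-equivalence. This
composite is $R\varphi$, where $\varphi=Ze\circ\tau S\colon US\to Z$. Since $R$
induces an equivalence on stabilizations, $\varphi$ is a $P_n$-equivalence.

The map in (c) is the composite
\[
Q_\cE=\Si US\xrightarrow{\ \Si\varphi\ }\Si Z\longrightarrow\fib(\kappa),
\]
where the second arrow is adjoint to the left side of \eqref{eq:Z}. It remains to
show that this arrow is a $P_n$-equivalence. Apply Lemma \ref{lem:est}(b) to the
$P_1$-equivalence $\id\to\Om\Si$ and the $P_{n-1}$-equivalence $\rho$. We find that
for $j\leq n$ the square \eqref{eq:Z} remains Cartesian after applying $\partial_j$
if its lower left corner is replaced by $\Om\Si Z$. Comparing the fibers of the two
bottom rows shows that $\partial_j(\Si Z)\to\partial_j\fib(\kappa)$ is an
equivalence.
\end{proof}

\subsection{A classification of extensions}

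If $\cD\to\cC$ is an $(n-1)$-equivalence, then $P_n(Q_\cC/Q_\cD)$ is
$n$-homogeneous by Lemma \ref{lem:recog}. Write $\kappa_\cD$ for the map from $Q_\cC$
to it.

\begin{lemma}\label{lem:adj}
The functor $\cD\mapsto\kappa_\cD$, from $(n-1)$-equivalences with target $\cC$ to
$n$-homogeneous functors under $Q_\cC$, is left adjoint to
$\kappa\mapsto\cE(\kappa)$. The counit is an equivalence, and each unit
$\cD\to\cE(\kappa_\cD)$ is an $n$-equivalence.
\end{lemma}

\begin{proof}
Since $H$ is $n$-excisive, a map $P_n(Q_\cC/Q_\cD)\to H$ under $Q_\cC$ is a
nullhomotopy of $Q_\cD\to H$. So Proposition \ref{prop:E}(a) gives the adjunction,
and part (c) says that its counit is an equivalence. By a triangle identity the left
adjoint inverts the unit. This means that $Q_\cD\to Q_{\cE(\kappa_\cD)}$ is a
$P_n$-equivalence, and Lemma \ref{lem:recog} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kinv}]
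Call $\cC$ \emph{$n$-local} if $\id_\cC$ is $n$-excisive and $\Map_{\Cat}(-,\cC)$
inverts $n$-equivalences.

We first show that if $\cC$ is $(n-1)$-local, then every $\cE(\kappa)$ is $n$-local.
Its identity functor is $n$-excisive by Proposition \ref{prop:E}(b). Let
$f\colon\cD'\to\cD$ be an $n$-equivalence. Then $\Map(\cD,\cC)\simeq\Map(\cD',\cC)$.
For each $F\colon\cD\to\cC$, the map $Q_{Ff}\to Q_F$ is induced by the counit of $f$
and is therefore a $P_n$-equivalence. By Proposition \ref{prop:E}(a), the spaces of
lifts of $F$ and of $Ff$ to $\cE(\kappa)$ agree, as required.

Next, every $\cD$ admits an $n$-equivalence $\cD\to\cP_n\cD$ with $n$-local target.
For $n=1$ take $\Si\colon\cD\to\Sp(\cD)$. Stable $\infty$-categories are $1$-local by
Lemma \ref{lem:recog} and the universal property of stabilization \cite[Corollary
1.4.4.5]{HA}. For $n\geq2$ take the unit $\cD\to\cE(\kappa_\cD)$ of Lemma
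\ref{lem:adj}, with $\cC=\cP_{n-1}\cD$. Thus $\cP_n$ is left adjoint to the
inclusion of the $n$-local objects. By two-out-of-three, the morphisms it inverts are
exactly the $n$-equivalences.

To finish (a) we check that `$n$-excisive' and `$n$-local' mean the same. If $\cD$
is $n$-excisive, the weak $n$-excisive approximation $\cD\to\cP_n\cD$ is an
equivalence. Conversely, let $\cD$ be $n$-local and let $f\colon\cD\to\cD'$ be a weak
$n$-excisive approximation. Then $f$ has a retraction $r$, which is an
$n$-equivalence by two-out-of-three. The unit of $r$ is a $P_n$-equivalence between
$n$-excisive functors, so $r$ is fully faithful. It also has a section, so $r$ and
$f$ are equivalences.

For (b), Lemma \ref{lem:adj} shows that $\kappa\mapsto\cE(\kappa)$ is fully faithful,
and we have just seen that its values are $n$-excisive. If $\cD$ is $n$-excisive, the
unit $\cD\to\cE(\kappa_\cD)$ is a weak $n$-excisive approximation and hence an
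equivalence.
\end{proof}

\section{The stable $\infty$-operad of an excisive $\infty$-category}
\label{sec:operad}

In this section we prove Theorem \ref{thm:operad}. Let $\cC\in\Cat$ and
$\cO=\Sp(\cC)$. For a tuple $z=(z_i)$ of objects of $\cO$, put
$\Pi z=\prod_i\Om z_i$.

By \cite[Propositions 6.2.4.14 and 6.2.4.15]{HA} there is a stable $\infty$-operad
$\Sp(\cC)^\otimes$ with a map to the Cartesian $\infty$-operad $\cC^\times$ lying
over $\Om$. The induced map $\Pi\to\Om\otimes^k_\cC$ is initial among maps
$\Pi\to\Om M$ with $M$ exact in each variable. Moreover $\Sp(\cC)^\otimes$ is
universal among stable $\infty$-operads with a left exact map to $\cC^\times$, so it
is functorial in right adjoints. We use its nonunital part.

Let $\lambda$ denote the multilinearized cross effect, as in (C4). Since
$\Si\Pi z=Q_\cC(\bigoplus_i z_i)$, the universal property of the tensor product gives
\begin{equation}\label{eq:tensor}
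\otimes^k_\cC\simeq\lambda(\Si\Pi)\simeq\partial_kQ_\cC .
\end{equation}
Suppose $\cD\to\cC$ induces an equivalence on stabilizations. Its right adjoint gives
a map $\Sp(\cC)^\otimes\to\Sp(\cD)^\otimes$ over $\cC^\times\to\cD^\times$. By
adjunction, the induced map $\otimes^k_\cD\to\otimes^k_\cC$ is then $\partial_k$ of
$Q_\cD\to Q_\cC$. In particular, an $n$-equivalence induces an equivalence of
$n$-truncations.

\subsection{Adding one arity}

Let $n\geq2$ and let $\cB$ be a corepresentable $n$-truncated $\infty$-operad. An
active map $z\to z'$ in $\cB$ induces a map ${\otimes}z\to{\otimes}z'$ of tensor
products. For an object $x$ of arity $n$, let $J_x$ be the $\infty$-category of active
maps $x\to z$ in which the arity of $z$ lies strictly between $1$ and $n$. We call
$\cB$ \emph{decomposable} if for every such $x$ the cone
\[
{\otimes}x\longrightarrow\{{\otimes}z\}_{(x\to z)\in J_x}
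\]
is a limit cone. Theorem \ref{thm:operad} is the combination of the next two
propositions.

\begin{proposition}\label{prop:latch}
Let $\cB$ be decomposable, with underlying $\infty$-category $\cO$, and put
$\cW=\cB_{\leq n-1}$. Then $\cB$ is initial in $\Ext(\cW)$, and
$\cA\mapsto(\otimes^n_\cA\to\otimes^n_\cB)$ is a fully faithful functor
$\Ext(\cW)^\op\to\Fun(\cO^n_{h\Sigma_n},\cO)_{/\otimes^n_\cB}$.
\end{proposition}

This involves no calculus, and we prove it in Appendix \ref{app:trunc}.

\begin{proposition}\label{prop:decomp}
If $\id_\cC$ is $(n-1)$-excisive, then $\Sp(\cC)^\otimes_{\leq n}$ is decomposable.
\end{proposition}

\subsection{Primitives}

Let $\Act$ be the subcategory of $\Sp(\cC)^\otimes$ consisting of the objects of
arities $1,\dots,n$ and the active maps. Both ${\otimes}\colon\Act\to\cO$ and
$\Pi\colon\Act\to\cC$ are functors, the latter via the map to $\cC^\times$. We
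consider functors $G$ from $\Act$ to $\cC$ or $\cO$ which preserve filtered colimits
on each fiber $\cO^m$. A map between them is a \emph{$\lambda$-equivalence} if on each
$\cO^m$ it becomes an equivalence after applying $\lambda$.

Let $\Ran_kG$ be the right Kan extension of the restriction of $G$ to the objects of
arity $k$. For $z\in\cO^m$, the $\infty$-category of active maps from $z$ to such
objects is a disjoint union indexed by the partitions of $\{1,\dots,m\}$ into $k$
blocks. By corepresentability each summand has an initial object, so
\begin{equation}\label{eq:ran}
\Ran_kG(z)\simeq\prod_{\{T_1,\dots,T_k\}}G({\otimes}z_{T_1},\dots,{\otimes}z_{T_k}).
\end{equation}
Here $z_T$ denotes the subtuple indexed by $T$. Define
\[
G^{(1)}=G,\qquad G^{(k+1)}=\fib\bigl(G^{(k)}\to\Ran_kG^{(k)}\bigr).
\]
By induction $G^{(k)}$ is trivial in arities less than $k$. Let $\prim G$ be the
restriction of $G^{(n)}$ to $\cO^n$. By \eqref{eq:ran}, the operation $\prim$ preserves
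finite limits and commutes with $\Om$. On $\cO$-valued functors it also preserves
colimits, and $\prim G$ is multilinear if $G$ is multilinear in each arity.

\begin{lemma}\label{lem:prim}
\begin{itemize}
\item[(a)] If $G\to G'$ is a $\lambda$-equivalence, then
$\lambda\prim G\to\lambda\prim G'$ is an equivalence.
\item[(b)] A functor $G\colon\Act\to\cO$ satisfies $\prim G=0$ if and only if it is
right Kan extended from the arities less than $n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Consider a factor of \eqref{eq:ran}. Setting any nonempty set of the variables in
$T_j$ to zero has the effect of setting the $j$th argument of $G$ to zero. So forming
cross effects commutes with the substitution of tensor products. So does $P_1$ in each
variable, because tensor products are multilinear. Thus $\lambda$ takes this factor to
$(\lambda G)({\otimes}z_{T_1},\dots,{\otimes}z_{T_k})$. It follows that $\Ran_k$
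preserves $\lambda$-equivalences, and so does passage to fibers.

(b) The functors right Kan extended from arities less than $n$ form a stable
subcategory. It contains every $\Ran_kG'$ with $k<n$. Hence it contains $G$ if and only
if it contains $G^{(n)}$. As $G^{(n)}$ vanishes in arities less than $n$, this happens
exactly when $G^{(n)}=0$.
\end{proof}

\begin{lemma}\label{lem:homog}
If $F\colon\cC\to\cC$ is homogeneous of degree $k<n$, then $\lambda\prim(F\Pi)$ is
trivial.
\end{lemma}

\begin{proof}
Write $F=\Om M_h\Si$ with $M$ multilinear in $k$ variables, and put $K=\Si\Pi$. Both
$\lambda$ and $\prim$ commute with $\Om$ and with homotopy orbits in $\cO$. So it
suffices to treat $G=M(K,\dots,K)$ in place of $F\Pi$.

Let $G'$ be the right Kan extension of $M$ along $\cO^k\to\Act$. As in
\eqref{eq:ran}, for $z\in\cO^m$ we have
\[
G'(z)\simeq\prod_{(T_1,\dots,T_k)}M({\otimes}z_{T_1},\dots,{\otimes}z_{T_k}),
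\]
where the product now runs over ordered partitions. Lemma \ref{lem:prim}(b) gives
$\prim G'=0$. For $w\in\cO^k$, the maps $Kw\to\Si\Om w_j\to w_j$ define a map
$G(w)\to M(w)$, and hence a map $G\to G'$. Its component at $(T_1,\dots,T_k)$ is
obtained by applying $M$ to the composites $Kz\to Kz_{T_j}\to{\otimes}z_{T_j}$. By
Lemma \ref{lem:prim}(a), it is enough to show that $G\to G'$ is a
$\lambda$-equivalence.

On $\cO^m$, split $K$ into its cross effects $K_T$ as in (C4). Here $K_\varnothing=0$.
By \eqref{eq:tensor}, the composite $Kz\to Kz_T\to{\otimes}z_T$ is the projection to
$K_T$ followed by multilinearization. Now
\[
G\simeq\bigoplus_{(T_1,\dots,T_k)}M(K_{T_1},\dots,K_{T_k}),
\]
with the sum taken over all tuples of nonempty subsets. If the $T_j$ do not cover
$\{1,\dots,m\}$, the summand is independent of some variable and has trivial cross
effect. If two of them share an element $i$, then $P_1$ in the variable $z_i$ kills the
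summand, by (C3). The remaining summands are indexed by the ordered partitions. Each
maps only to the corresponding factor of $G'$, and that map is its multilinearization.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decomp}]
By (C2), the functor $\id_\cC=P_{n-1}\id_\cC$ is obtained from homogeneous functors of
degree less than $n$ by repeatedly taking fibers. Since $F\mapsto\lambda\prim(F\Pi)$
preserves fibers, Lemma \ref{lem:homog} shows that $\lambda\prim\Pi$ is trivial.

Let $I\colon\Act\to\cO$ be the identity in arity $1$ and zero in higher arities. Then
$\Om I$ is the left Kan extension of the arity $1$ part of $\Pi$, so there is a map
$\Om I\to\Pi$. It is a $\lambda$-equivalence, because the cross effect of $\Pi$ is
trivial in arities at least $2$. As $\prim I$ is multilinear, we obtain
\[
\Om\prim I\simeq\lambda\prim(\Om I)\simeq\lambda\prim\Pi\simeq * .
\]
Shifting one of the variables shows that $\Om\Sigma^m\prim I$ is trivial for all
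$m\in\mathbb Z$. Thus $\prim I=0$.

By Lemma \ref{lem:prim}(b), $I$ is right Kan extended from arities less than $n$. The
same is true of $\Ran_1I={\otimes}$, and therefore of the cofiber $C$ of
$I\to{\otimes}$. The functor $C$ agrees with $\otimes$ in arities at least $2$ and
vanishes in arity $1$. So for $x$ of arity $n$, the object ${\otimes}x$ is the limit of
$C(z)$ over all active maps $x\to z$ to objects of lower arity. No object of arity $1$
maps to one of higher arity, and $C$ vanishes on them, so they may be omitted from this
limit. What remains is the limit over $J_x$.
\end{proof}

\section{The space of $n$-stages}\label{sec:stages}

We now combine Theorems \ref{thm:kinv} and \ref{thm:operad}. Let $M$ denote a
multilinear functor $\cO^n_{h\Sigma_n}\to\cO$.

\begin{lemma}\label{lem:norm}
For $F\colon\cO\to\cO$ there is a natural equivalence
$\Nat(F,M^h)\simeq\Map(\partial_nF,M)$. The norm $M_h\to M^h$ corresponds to an
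equivalence $\partial_n(M_h)\simeq M$.
\end{lemma}

\begin{proof}
Finite sums in $\cO$ are products, so $M^h$ is the right Kan extension of $M$ along
${\oplus}\colon\cO^n_{h\Sigma_n}\to\cO$. Together with (C4) this gives
\[
\Nat(F,M^h)\simeq\Nat(F\circ{\oplus},M)\simeq\Map(\partial_nF,M).
\]
The cross effect of $M({\oplus}x,\dots,{\oplus}x)$ is the induced $\Sigma_n$-object
$\bigoplus_\sigma M(x_{\sigma1},\dots,x_{\sigma n})$. The summand with $\sigma=1$ maps
by an equivalence to its homotopy orbits, which are $\partial_n(M_h)(x)$. The map
corresponding to the norm is given on this summand by applying
$\sum_{\sigma\in\Sigma_n}\sigma$ and projecting back to the same summand. This is the
identity.
\end{proof}

Write $\delta\colon F\to(\partial_nF)^h$ for the map corresponding to the identity of
$\partial_nF$. For $F=Q_\cC$ it is induced by the diagonal $x\to x^{\oplus n}$ and the
map $\Si\Pi\to\otimes^n_\cC$. Hence, for an $(n-1)$-stage $\cC$, the composite
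$Q_\cC\xrightarrow{\delta}(\odot^n)^h\to(\odot^n)^t$ corresponds to $\psi_\cC$ under
\eqref{eq:mate}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cC$ be an $(n-1)$-stage, and let $\pi\colon\odot^n\to N$ be the cofiber of
$\otimes^n\to\odot^n$. By Theorem \ref{thm:kinv}(a), the fiber of
$\cG_n(\cO^\otimes)\to\cG_{n-1}(\cO^\otimes)$ at $\cC$ is the space of data (1) below.
We claim that the following six spaces of data are equivalent.
\begin{enumerate}
\item An $(n-1)$-equivalence $\cE\to\cC$ with $\cE$ $n$-excisive, and an equivalence
$\Sp(\cE)^\otimes_{\leq n}\simeq\cO^\otimes_{\leq n}$ in
$\Ext(\Sp(\cC)^\otimes_{\leq n-1})$.
\item Such an $\cE\to\cC$, and an equivalence $\partial_n(Q_\cC/Q_\cE)\simeq N$ under
$\odot^n$.
\item A map $\kappa\colon Q_\cC\to N_h$ and a homotopy $\partial_n\kappa\simeq\pi$.
\item A lift of $\pi^h\circ\delta\colon Q_\cC\to N^h$ along the norm $N_h\to N^h$.
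\item A lift of $Q_\cC\xrightarrow{\delta}(\odot^n)^h\to(\odot^n)^t$ along
$(\otimes^n)^t\to(\odot^n)^t$.
\item A lift of $\psi_\cC$ along $\Theta_\cC\to\Psi_\cC$.
\end{enumerate}
By Theorem \ref{thm:operad} and \eqref{eq:tensor}, the equivalence of $\infty$-operads
in (1) is the same as an equivalence $\partial_nQ_\cE\simeq\otimes^n$ over
$\partial_nQ_\cC=\odot^n$. Taking cofibers gives (2).

By Theorem \ref{thm:kinv}(b), the data (2) amount to an $n$-homogeneous functor $H$
under $Q_\cC$ together with an equivalence $\partial_nH\simeq N$ under $\odot^n$. Since
$\partial_n$ is an equivalence from $n$-homogeneous functors to symmetric multilinear
functors, this is (3). Here we identify $\partial_n(N_h)$ with $N$ by Lemma
\ref{lem:norm}.

The same lemma identifies $\partial_n\colon\Nat(Q_\cC,N_h)\to\Map(\odot^n,N)$ with
composition with the norm, and $\pi$ with $\pi^h\circ\delta$. So (3) is equivalent to
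(4).

The fiber sequences
\[
N_h\to N^h\to N^t\qquad\text{and}\qquad(\otimes^n)^t\to(\odot^n)^t\to N^t
\]
show that (4) and (5) are both the space of nullhomotopies of the composite
$Q_\cC\to N^h\to N^t$. Finally, (5) is equivalent to (6) by \eqref{eq:mate}.

Each of these equivalences is obtained from adjunctions, cofibers and fibers, without
auxiliary choices. So they are natural as $\cC$ varies over the space
$\cG_{n-1}(\cO^\otimes)$. Passing to total spaces gives an equivalence
\[
\cG_n(\cO^\otimes)\simeq\cG_{n-1}(\cO^\otimes)\times_{\widehat{\cT}_n}\cT_n
\]
over $\cG_{n-1}(\cO^\otimes)$. We define $T_n$ to be its second component.
\end{proof}

It remains to recognize $T_n$. For an $n$-stage $\cE$ with $\cC=\cP_{n-1}\cE$,
naturality of $\delta$ gives a commutative square
\[
\xymatrix{
Q_\cE\ar[r]\ar[d] & (\otimes^n)^t\ar[d]\\
Q_\cC\ar[r]\ar@{-->}[ur] & (\odot^n)^t .
}
\]

\begin{proposition}\label{prop:tate}
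The space of diagonal fillers of this square is contractible, and the lift $T_n(\cE)$
extends to a filler.
\end{proposition}

\begin{proof}
A filler is a nullhomotopy of the map of vertical cofibers
$Q_\cC/Q_\cE\xrightarrow{\delta}N^h\to N^t$. The source has trivial $P_{n-1}$. The
functor $N^t$ is $n$-excisive, and its $n$th cross effect vanishes because it is the
Tate construction of an induced object. So $N^t$ is $(n-1)$-excisive \cite[Proposition
6.1.4.10]{HA}, and the space of nullhomotopies is contractible. By Lemma
\ref{lem:norm}, $\delta$ factors as
$Q_\cC/Q_\cE\to P_n(Q_\cC/Q_\cE)\simeq N_h\to N^h$, which supplies one such
nullhomotopy. Its restriction to $Q_\cC$ is the one used to pass from (4) to (5).
\end{proof}

\begin{remark}
By \eqref{eq:mate}, the proposition says that $T_n(\cE)$ is the unique extension from
$\cE$ to $\cC$ of the natural map
$\Si X\to(\otimes^n)^h(\Si X)\to(\otimes^n)^t(\Si X)$ induced by the diagonal of $X$.
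This is the description of the Tate diagonal in \cite[Section 5.1]{Heu}.
\end{remark}

\appendix

\section{Background on polynomial functors}\label{app:calc}

We use the following standard results of Goodwillie \cite{Goo}, in the generality of
\cite[Section 6.1]{HA}.

\begin{itemize}
\item[(C1)] The functor $P_nF=\varinjlim_kT_n^kF$ receives the initial map from $F$ to
an $n$-excisive functor. Here $T_nF(X)=\varprojlim_TF(X\star T)$, where $T$ runs over
the nonempty subsets of $\{0,\dots,n\}$ and $X\star T$ is the cofiber of the fold map
$\coprod_TX\to X$. The operation $P_n$ preserves finite limits, and all colimits if the
target is stable. It commutes with precomposition by morphisms of $\Cat$ and with
postcomposition by their right adjoints. One has
$P_1F=\varinjlim_m\Omega^mF\Sigma^m$ and $P_1\id=\Om\Si$.

\item[(C2)] The assignment $M\mapsto\Om M_h\Si$ is an equivalence from multilinear
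functors $\Sp(\cC)^j_{h\Sigma_j}\to\Sp(\cD)$ to $j$-homogeneous functors $\cC\to\cD$.
The derivative $\partial_jF$ corresponds to the layer $\fib(P_jF\to P_{j-1}F)$, and
there is a natural fiber sequence
\[
P_jF\to P_{j-1}F\to\Om\Sigma(\partial_jF)_h\Si .
\]
Hence $\alpha$ is a $P_n$-equivalence if and only if $\partial_j\alpha$ is an
equivalence for all $j\leq n$. By (C1), $\partial_j$ preserves finite limits and
$\partial_j(\Om F\Si)=\partial_jF$. Likewise $\partial_j(GF)=g\,\partial_jF$ for a right
adjoint $G$ with stabilization $g$.

\item[(C3)] If a functor of $m$ variables is reduced in each variable, its diagonal has
trivial $P_{m-1}$. If it is also $1$-excisive in each variable, its diagonal is
$m$-homogeneous.

\item[(C4)] Let $\cO$ be stable and let $K\colon\cO^m\to\cD$ preserve filtered colimits.
The cross effect $\cross K$ is the total fiber of the cube obtained by setting subsets of
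the variables to zero. Let $\lambda K$ be the result of applying $P_1$ to $\cross K$ in
each variable. Then $\lambda$ preserves finite limits and commutes with $\Om$. If $\cD$
is stable, $\lambda$ preserves colimits and $K$ splits naturally as
$\bigoplus_{T\subseteq\{1,\dots,m\}}K_T$. The summand $K_T$ depends only on the variables
in $T$ and is reduced in each of them, and the top summand is $\cross K$. In this case
$K\to\cross K\to\lambda K$ is the initial map to a functor which is exact in each
variable. For a functor $F$ between stable $\infty$-categories,
$\partial_mF\simeq\lambda(F\circ{\oplus})$.
\end{itemize}

\begin{lemma}\label{lem:est}
Let $\alpha\colon A\to A'$ be a map of functors $\cC\to\cD$, and let
$\beta\colon G\to G'$ be a map of functors $\cD\to\cE$.
\begin{itemize}
\item[(a)] If $\alpha$ is a $P_n$-equivalence, so is $G\alpha$. If $\beta$ is a
$P_n$-equivalence, so is $\beta A$.
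\item[(b)] Let $a,b\geq0$. If $\beta$ is a $P_a$-equivalence and $\alpha$ is a
$P_b$-equivalence, then
\[
\xymatrix{
\partial_j(GA)\ar[r]\ar[d] & \partial_j(GA')\ar[d]\\
\partial_j(G'A)\ar[r] & \partial_j(G'A')
}
\]
is Cartesian for all $j\leq a+b$.
\item[(c)] The map $\alpha$ is a $P_n$-equivalence if and only if $\Si\alpha\Om$ is.
\end{itemize}
\end{lemma}

\begin{proof}
(a) There are natural maps $G(T_nA)\to T_n(GA)$ and $(T_nG)A\to T_n(GA)$ under $GA$. The
first is the limit comparison map. The second comes from the maps
$A(X)\star T\to A(X\star T)$, which exist because $A$ is reduced. Iterating, and using
that $G$ preserves filtered colimits, gives natural maps from $G(P_nA)$ and $(P_nG)A$ to
$P_n(GA)$ under $GA$. After applying $P_n$, these exhibit $P_n(GA)$ as a natural retract
of $P_n(G(P_nA))$ and of $P_n((P_nG)A)$. A retract of an equivalence is an equivalence.

(b) Let $\Gamma(G)$ be the fiber of the top row. The functor $\Gamma$ preserves fiber
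sequences, and it inverts $P_j$-equivalences by (a). It suffices to show that $\Gamma$
vanishes on homogeneous functors of degree $k>a$, for then
$\Gamma(G)\simeq\Gamma(P_aG)\simeq\Gamma(P_aG')\simeq\Gamma(G')$.

Write such a functor as $\Om M_h\Si$. Derivatives commute with $\Om$ and with homotopy
orbits in stable $\infty$-categories. Changing the arguments of $M$ from $\Si A$ to
$\Si A'$ one at a time, we are reduced to showing that
\[
\partial_jM(A_1,\dots,A_k)=0
\]
for functors $A_i\colon\cC\to\Sp(\cD)$ of which one is $\fib(\Si\alpha)$. That one has
trivial $P_b$, by (a). Again by (a), we may replace each $A_i$ by $P_jA_i$, and then by
one of its layers. If these have degrees $d_1,\dots,d_k$, then $M(A_1,\dots,A_k)$ is
homogeneous of degree $\sum_id_i$ by (C2) and (C3). Since $\sum_id_i\geq b+k>j$, its
$j$th derivative vanishes.

(c) One direction is (a). For the other, let $j\leq n$ and suppose inductively that
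$\alpha$ is a $P_{j-1}$-equivalence. Apply (b) with the $P_1$-equivalence
$\id\to\Om\Si$, first on the outside and then on the inside. This gives
\[
\fib\partial_j\alpha\simeq\fib\partial_j(\Om\Si\alpha)\simeq
\fib\partial_j(\Om\Si\alpha\Om\Si)\simeq\fib\partial_j(\Si\alpha\Om)=0 .\qedhere
\]
\end{proof}

By part (a) and a triangle identity, the counit $\Si\Om\to\id$ is also a
$P_1$-equivalence.

\section{Extensions of truncated $\infty$-operads}\label{app:trunc}

Here we prove Proposition \ref{prop:latch}. Keep its notation, and let
$\mu\colon\langle n\rangle\to\langle1\rangle$ be the active map. For an object $y$ of
arity $m$ and $T\subseteq\{1,\dots,m\}$, write $y\to y_T$ for the corresponding inert
map. We write $\Map^f$ for the space of morphisms lying over a map $f$ of
$\Surj_{\leq n}$.

Every map to $\langle n\rangle$ in $\Surj_{\leq n}$ is invertible. So an $n$-truncated
$\infty$-operad $\cA$ extending $\cW$ lies over $\Delta^1$, with fibers its arity $n$ part
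$\cA_n\simeq\cO^n_{h\Sigma_n}$ and $\cW$. We use the following general fact
(\cite[Section 4]{AF}, \cite[Theorem C]{Ste}). Taking mapping spaces is an equivalence
from $\infty$-categories over $\Delta^1$ with prescribed fibers $\cX_0$ and $\cX_1$ to
$\Fun(\cX_0^\op\times\cX_1,\cS)$.

Define $p\colon\cB^+\to\Surj_{\leq n}$ by replacing each space $\Map^\mu_\cB(x,y)$ by a
point and keeping all other mapping spaces. More precisely, regard $\Map^f_\cB(x,y)$ as a
functor of triples $(x\in\cB_n,\ y\in\cW,\ f)$. The triples for which $f=\mu$ or $y$ has
arity $0$ are closed under outgoing maps, and we right Kan extend from their complement.
Then $\cB^+$ is again an $n$-truncated $\infty$-operad extending $\cW$, since the axioms
impose no condition on the spaces over $\mu$.

\begin{lemma}\label{lem:terminal}
The $\infty$-operad $\cB^+$ is terminal among $n$-truncated $\infty$-operads extending
$\cW$.
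\end{lemma}

\begin{proof}
Let $\cA$ be such an extension and let $x\in\cA$ lie over $\langle n\rangle$. Write
$x/\cW$ for the $\infty$-category of maps $a\colon x\to y$ with $y\in\cW$. We determine
the $p$-limit of $x/\cW\to\cW\subseteq\cB^+$ over the evident cone with vertex
$\langle n\rangle$. All maps to $\langle n\rangle$ are invertible, so such a $p$-limit is
an object of the fiber $\cO^n$ representing the functor
\[
w\longmapsto\varprojlim_{a\in x/\cW}\Phi_w(a),\qquad
\Phi_w(a)=\Map_{\cB^+}^{p(a)}(w,y).
\]

Let $y$ have arity $m$. Among the non-active maps out of $y$, the inert maps $y\to y_T$
with $T$ proper form a coreflective full subcategory, by the inert--active factorization.
So limits over the non-active maps out of $y$ can be computed on the poset of proper
subsets $T$. If $a\colon x\to y$ is active, then
\[
\varprojlim_{T\subsetneq\{1,\dots,m\}}\Phi_w(x\to y_T)\simeq
\varprojlim_{T\subsetneq\{1,\dots,m\}}\ \prod_{j\in T}\Phi_w(x\to y_j).
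\]
For $m\geq2$ this is the product over all $j$, and for $m=1$ it is a point. In both cases
it is $\Phi_w(a)$. So $\Phi_w$ is right Kan extended from the non-active maps out of $x$.
The same computation with $x$ in place of $y$ now gives
\[
\varprojlim_{x/\cW}\Phi_w\simeq\prod_{i=1}^n\Map_\cO(w_i,x_i).
\]

Thus the $p$-limit exists, and a cone is a $p$-limit exactly when its legs to the $x_i$
are inert. Consequently a functor $\cA\to\cB^+$ over $\Surj_{\leq n}$ extending $\id_\cW$
preserves inert maps if and only if it is a $p$-right Kan extension of its restriction to
$\cW$. The space of such Kan extensions is contractible by \cite[Proposition
4.3.2.15]{HTT}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:latch}]
For $\cA\in\Ext(\cW)$, the unique map $\cA\to\cB^+$ is an equivalence on both fibers over
$\Delta^1$, and on all mapping spaces not lying over $\mu$. It detects inert maps, so
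every functor over $\cB^+$ between two such extensions is a map of $\infty$-operads. Let
$\cX\to(\cB^+_n)^\op\times\cW$ be the left fibration whose objects are the arrows $x\to y$
of $\cB^+$. By the general fact above, $\Ext(\cW)$ embeds fully faithfully in
$\Fun(\cX,\cS)$. Its image consists of functors which are contractible outside the full
subcategory
\[
\cX_\mu\simeq(\cO^n_{h\Sigma_n})^\op\times\cO
\]
of arrows over $\mu$. On $\cX_\mu$, the functor attached to $\cA$ is $\Mul_\cA(x;y)$.

We may discard the arrows with target of arity $0$, since they are closed under outgoing
maps and our functors are contractible on them. After this, $\cX_\mu$ is closed under
outgoing maps. A functor on $\cX$ is then the same as a functor on the complement of
$\cX_\mu$, a functor on $\cX_\mu$, and a map from the left Kan extension of the first to
the second. We obtain a fully faithful embedding
\[
\Ext(\cW)\longrightarrow\Fun(\cX_\mu,\cS)_{L/},\qquad\cA\longmapsto(L\to\Mul_\cA),
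\]
where $L$ is the left Kan extension of the one-point functor on the complement.

The space $L(x;y)$ is the classifying space of the $\infty$-category of chains of active
maps $x\to x'\to z\to y$, with $x'$ of arity $n$ and $z$ of arity strictly between $1$ and
$n$. Composing the first two maps is adjoint to the inclusion of the chains with $x'=x$.
Therefore
\[
L(x;y)\simeq\varinjlim_{(x\to z)\in J_x^\op}\Mul(z;y)\simeq
\varinjlim_{(x\to z)\in J_x^\op}\Map_\cO({\otimes}z,y),
\]
and $L\to\Mul_\cB$ is given by composition. For $w\in\cO$, the Yoneda lemma identifies the
restriction map
\[
\Nat\bigl(\Mul_\cB(x;-),\Map(w,-)\bigr)\longrightarrow\Nat\bigl(L(x;-),\Map(w,-)\bigr)
\]
with the map $\Map(w,{\otimes}x)\to\varprojlim_{J_x}\Map(w,{\otimes}z)$. This is an
equivalence because $\cB$ is decomposable.

As this holds for every $x$, the map $L\to\Mul_\cB$ is initial among maps from $L$ to
functors on $\cX_\mu$ which are corepresentable in $y$. So $\cB$ is initial in
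$\Ext(\cW)$, and $\Ext(\cW)$ embeds fully faithfully in the $\infty$-category of such
functors under $\Mul_\cB$. By the Yoneda lemma, that $\infty$-category is the opposite of
$\Fun(\cO^n_{h\Sigma_n},\cO)_{/\otimes^n_\cB}$.
\end{proof}

\end{document}
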